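# Clifford bundles over spheres and the homotopy classification of isoparametric hypersurfaces with four principal curvatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** A symmetric Clifford system $\{P_0,\dots,P_m\}$ on $\mathbb R^{2l}$ determines a vector bundle $\eta$ over $S^{l-1}$. For $m=4,8$, Qian, Tang and Yan computed its characteristic map and decided when it has a nowhere zero section. We compute the characteristic map and the exact number of independent sections for every Clifford system. We then classify the sphere bundles $S(\eta)$, as manifolds, up to homotopy equivalence. It follows that homotopy equivalent isoparametric hypersurfaces with four principal curvatures are ambiently diffeomorphic, and we determine exactly when this happens.

## 1. Introduction

### Notation

Let $E_1,\dots,E_{m-1}$ be anticommuting skew-symmetric orthogonal operators on $V=\mathbb R^l$. Put $E_0=I$ and $E(x)=\sum_{i=0}^{m-1}x_iE_i$ for $x\in\mathbb R^m$, so that $|E(x)z|=|x||z|$. Every symmetric Clifford system is equivalent to one of the form
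$$P_0(z,w)=(z,-w),\qquad P_1(z,w)=(w,z),\qquad P_{1+i}(z,w)=(E_iw,-E_iz)\quad(i\ge1).$$
We have $l=k\delta(m)$, where $\delta(m)=1,2,4,4,8,8,8,8$ for $m=1,\dots,8$ and $\delta(m+8)=16\delta(m)$. The Hurwitz–Radon number is $\rho(l)=\max\{r:\delta(r)\mid l\}$. We write $\nu$ for the $2$-adic valuation.

Assume $n=l-m\ge2$. The rank $n$ bundle $\eta$ over the unit sphere $S(V)$ has fibres
$$\eta_z=\{z,E_1z,\dots,E_{m-1}z\}^\perp .$$
Its sphere bundle, rescaled to lie in $S^{2l-1}\subset V\oplus V$, is the focal submanifold $M_+$ of the OT-FKM isoparametric family with multiplicities $(m,l-m-1)$. The hypersurfaces $M$ of the family are tubes around $M_+$, and $M\cong M_+\times S^m$ [FKM].

If $4\nmid m$, the module $V$ is determined by $l$. If $4\mid m$, it is determined by $l$ and the *index*
$$q=\operatorname{tr}(E_1\cdots E_{m-1})/\delta(m),\qquad |q|\le k,\quad q\equiv k \pmod 2 .$$
Changing the sign of $E_{m-1}$ changes the sign of $q$ and does not change $\eta$. For $4\mid m$ write
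$$B_{m/2}/m=u/d$$
in lowest terms, where $B_2=\frac16$, $B_4=-\frac1{30},\dots$ are the Bernoulli numbers. Thus $d=d_m=24,240,504,480,\dots$. We have $24\mid d$ and $\nu(d)=\nu(m)+1$, and $d$ is the order of the image of $J:\pi_{m-1}O\to\pi^s_{m-1}$ [A2, Q]. The map $E:S^{m-1}\to O$ represents $q$ times a generator of $\pi_{m-1}O=\mathbb Z$ [ABS].

### Previous results

Steenrod [St] computed the characteristic map of $\eta$ for the real, complex and quaternionic Stiefel manifolds. James [J1] solved the cross-section problem in the quaternionic case. Qian, Tang and Yan [QTY1, Theorem 1, Propositions 1 and 2] computed the characteristic map for all systems with $m=4$ or $8$. They proved that $S(\eta)$ then has a section if and only if $24\mid q$ or $240\mid q$, respectively.

Wang [W] studied how the manifolds depend on $q$. He showed that the homotopy types differ when $q\not\equiv\pm q'\pmod d$, and that the manifolds are isotopic when $q\equiv\pm q'\pmod{2d}$. (These two statements are quoted from memory. Both are reproved below.) Qian, Tang and Yan [QTY2] note that Wang's results on $M_+$ are incomplete, and they determine when $M_+$ and $M$ are homotopy equivalent to the corresponding products of spheres. I know of no earlier work that closes the gap between $d$ and $2d$.

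### Results

Define $A(z):\mathbb R^m\to V$ by $A(z)x=E(x)z$. Fix $o\in S(V)$ and use $A(o)$ to identify $V=\eta_o\oplus\mathbb R^m$. Write the two components of $A(z)$ as
$$W=W(z):\mathbb R^m\to\eta_o,\qquad Z=Z(z)=A(o)^tA(z):\mathbb R^m\to\mathbb R^m .$$

**Theorem A.** *For every Clifford system, the characteristic map of $\eta$ on the equator $S^{l-2}=S(V)\cap o^\perp$ is*
$$\chi(z)=I-2W(I+Z)^{-2}W^t\in O(\eta_o).$$

**Theorem B.** *If $4\mid m$ and $d\nmid q$, then $\eta$ has no nowhere zero section. In every other case, the maximal number of pointwise linearly independent sections of $\eta$ is exactly $\rho(l)-m$.*

So as soon as $\eta$ has one section, it has as many as Adams's theorem on vector fields allows. This strengthens [QTY1] even for $m=4,8$.

The main result is the following.

**Theorem C.** *Let $4\mid m$. For two Clifford systems with the same $m$ and $l$, and with indices $q$ and $q'$, the following are equivalent.*

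1. $q\equiv\pm q'\pmod{2d}$.
2. *The pairs $(M,M_+)$ and $(M',M'_+)$ are smoothly ambient isotopic in $S^{2l-1}$.*
3. *$M$ and $M'$ are homotopy equivalent.*
4. *$M_+$ and $M'_+$ are homotopy equivalent.*

The new implication is (4)$\Rightarrow$(1). The smallest case that the congruence modulo $d$ leaves undecided is $m=4$, $k=13$, $q=13$, $q'=11$.

**Corollary D.** *Two closed connected isoparametric hypersurfaces in spheres with four distinct principal curvatures are homotopy equivalent if and only if one of the following holds:*

- *their families are congruent;*
- *their families are congruent to OT-FKM families with the same $m\equiv0\pmod 4$, the same $l$, and $q\equiv\pm q'\pmod{2d_m}$.*

*In both cases a diffeomorphism of the sphere carries one hypersurface to the other.*

To prove (4)$\Rightarrow$(1), we apply a $\mathbb Z/2$-equivariant $e$-invariant to the Hopf invariant of the Thom space of $\eta$. This refines the classical invariant $qu/d\in\mathbb Q/\mathbb Z$ to an element of $\mathbb Q/2\mathbb Z$, up to sign. The main work is to show that the refinement depends only on the homotopy type of $M_+$, and not on its fibration or framing.

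## 2. Proof of Theorem A

For $|z|=1$, the identity $A(z)^tA(z)=|z|^2I$ and its polarization give
$$W^tW=I-Z^tZ,\qquad Z+Z^t=2\langle z,o\rangle I .$$
Let $\epsilon=\pm1$ and $z\ne-\epsilon o$. Then $C=I+\epsilon Z$ has positive definite symmetric part, so it is invertible. For $X\in\eta_o$ put
$$v=(C^t)^{-1}W^tX,\qquad \psi_\epsilon(z)X=(X-Wv,\ -\epsilon Cv)\in\eta_o\oplus\mathbb R^m .$$
Then
$$A(z)^t\psi_\epsilon(z)X=(C^t-I+Z^tZ-\epsilon Z^tC)v=0,$$
$$|\psi_\epsilon(z)X|^2-|X|^2=\langle(-C-C^t+I-Z^tZ+C^tC)v,v\rangle=0 .$$
So $\psi_\epsilon$ is an orthogonal trivialization of $\eta$ over $S(V)\setminus\{-\epsilon o\}$. On the equator $Z^t=-Z$, and the transition function is
$$\psi_+^t\psi_-=I+W(I+Z)^{-2}\big[-2(I+Z)+(I+Z^2)-(I-Z)^2\big]W^t=I-2W(I+Z)^{-2}W^t .\qquad\square$$

For $V=\mathbb H^k$ or $\mathbb O^k$ and $o=(0,\dots,0,1)$, the operator $Z$ is right multiplication by $z_k$. We then recover the trivializations and the formula of [QTY1].

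## 3. Proof of Theorem B

We use the classical passage from frames to odd maps of spheres (see [J2, Wo]), together with the Adams conjecture. Let $\mathcal G_l$ be the monoid of self-homotopy equivalences of $S^{l-1}$, and let $\mathcal G$ be its stabilization. Write $\rho=\rho(l)$.

Since $\eta\oplus\mathbb R^{m-1}=TS^{l-1}$, there are at most $\rho-m$ independent sections [A1].

Suppose $4\nmid m$ or $q=0$. Then $V$ is the restriction of a module with operators $E_1,\dots,E_{\rho-1}$. Indeed, for $4\nmid m$ this follows from uniqueness. If $q=0$, then $k$ is even, so $\rho>m$, and such a restriction has index $0$ because $E_m$ anticommutes with $E_1\cdots E_{m-1}$. The sections $E_mz,\dots,E_{\rho-1}z$ attain the bound.

From now on let $4\mid m$. If $w$ is a unit section of $\eta$, the maps
$$z\mapsto E(x)z+s\,w(z),\qquad |x|^2+s^2=1,\quad s\ge0,$$
give a null-homotopy of $E:S^{m-1}\to\mathcal G_l$. Hence $d\mid q$.

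It remains to construct $\rho-m$ sections when $q>0$ and $d\mid q$. In this case $k$ is even and $l\ge96$, so $m<\rho<l/2$. For a unit vector $x=(x_0,x')\in\mathbb R\oplus\mathbb R^{m-1}$ put
$$c[x]=(x_0^2-|x'|^2,\ 2x_0x').$$
The map $c:\mathbb RP^{m-1}\to S^{m-1}$ is the collapse onto the top cell, and $E(c[x])=E(x)^2$.

**Lemma 1.** *If $f:S^{m-1}\to O$ represents a multiple of $d/2$, then the composite $\mathbb RP^{m-1}\xrightarrow{fc}O\to\mathcal G$ extends over $\mathbb RP^j$ for every $j\ge m$.*

*Proof.* Let $R_j=\mathbb RP^j/\mathbb RP^{m-1}$. Let $\tau:R_j\to\Sigma\mathbb RP^{m-1}\to S^m$ be the Puppe map followed by $\Sigma c$. Let $b$ be the pullback under $\tau$ of a generator of $\widetilde{KO}(S^m)$. By the Puppe sequence for maps into $B\mathcal G$, it suffices to show that $(d/2)b$ is stably fibre homotopically trivial.

By [A1, Theorem 7.4], restriction to the bottom cell gives an exact sequence
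$$0\to\mathbb Z_2^\wedge\to\varprojlim_j\widetilde{KO}(R_j)\to\widetilde{KO}(S^m)=\mathbb Z\to0,$$
and $\psi^3$ is the identity on the subgroup $\mathbb Z_2^\wedge$ of $2$-adic integers. In particular, the middle group is torsion free.

Since $m$ is even, $\tau$ has degree $\pm2$ on the bottom cell. So there is an element $a$ of the limit with $2a-b\in\mathbb Z_2^\wedge$. As $\psi^3b=3^{m/2}b$, we obtain
$$(\psi^3-1)a=\tfrac12(3^{m/2}-1)\,b .$$
By the Adams conjecture [Q], a power of $3$ times this class is stably fibre homotopically trivial on $R_j$. So is $db$. Since $\nu(3^{m/2}-1)=\nu(m)+1=\nu(d)$, so is $(d/2)b$. $\square$

Write $V=V_0\oplus V_1$, where $V_1$ is a sum of $q/2$ irreducible modules of index $1$. Reverse the signs of $E_1,\dots,E_{m-1}$ on $V_1$. This gives a structure $E'$ of index $0$, which extends to $\rho$ variables. For unit $x\in\mathbb R^m$,
$$\theta[x]:=E'(x)^{-1}E(x)=I_{V_0}\oplus E(c[x])|_{V_1}.$$
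The map $\mathcal G_l\to\mathcal G$ is $(l-3)$-connected, so by Lemma 1 the map $\theta$ extends to $\theta:\mathbb RP^{\rho-1}\to\mathcal G_l$.

Let $X_{l,r}$ be the space of odd maps $S^{r-1}\to S^{l-1}$. Define $\sigma:S^{l-1}\to X_{l,\rho}$ by
$$\sigma(z)(x)=E'(x)\big(\theta[x](z)\big).$$
The restriction of $\sigma(z)$ to $S^{m-1}$ is $A(z)$.

The inclusion of the Stiefel manifold $V_r(\mathbb R^l)$ in $X_{l,r}$ is $(2(l-r)-1)$-connected [HH]. For $r<l/2$ it is therefore bijective on homotopy classes of maps from $S^{l-1}$. Taking $r=\rho$, we deform $\sigma$ to a field of orthonormal $\rho$-frames. Taking $r=m$, we see that its first $m$ vectors are homotopic to $A$ through fields of $m$-frames. Their orthogonal complement is thus isomorphic to $\eta$, and it has $\rho-m$ independent sections. $\square$

## 4. An equivariant invariant

In Sections 4–6 we assume $4\mid m$. Then $4\mid l$ and $4\mid n$. Put
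$$N=\dim M_+=l+n-2 .$$
Let $G=\{1,g\}$ have order two, and let $L$ be its sign representation. We work in the genuine $G$-equivariant stable category [LMS].

### 4.1 Hopf invariants

For a finite pointed complex $Y$, let $Y^{(2)}=Y\wedge Y$ with the switching action, and let $\Delta_Y:Y\to Y^{(2)}$ be the diagonal. A stable map $r:Y'\to Y$ has an equivariant stable square $r^{(2)}=r\wedge r$. Its *geometric Hopf invariant*, in the sense of Crabb and Ranicki [CR], is the equivariant stable map
$$h(r)=r^{(2)}\Delta_{Y'}-\Delta_Yr:\ Y'\to Y^{(2)} .$$
It follows from the definition that $h(f)=0$ and $h(frf')=f^{(2)}h(r)f'$ for maps of spaces $f,f'$, and that $h(\Sigma^tr)=\Delta_{S^t}\wedge h(r)$. Note that $\Delta_{S^t}:S^t\to S^{t+tL}$ is a suspension of the inclusion $S^0\to S^{tL}$.

Let $\varphi\in\pi_{i-1}Y$ be stably null. Choose a stable retraction $r:Y\cup_\varphi e^i\to Y$. Then $h(r)$ vanishes on $Y$, so it factors through an element of $\pi_i^G(Y^{(2)})$. This element is unique, because the cofibration splits stably. Let
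$$\mathcal H(\varphi)\subset\pi_i^G(Y^{(2)})$$
be the nonempty set of elements obtained as $r$ varies.

**Lemma 2.** *For stably null $\varphi,\varphi'\in\pi_{i-1}Y$ and a map of spaces $f:Y\to Y'$:*

(a) $\mathcal H(\varphi)-\mathcal H(\varphi')\subset\mathcal H(\varphi-\varphi')$;

(b) $f^{(2)}\mathcal H(\varphi)\subset\mathcal H(f\varphi)$;

(c) $\mathcal H(\Sigma^t\varphi)=\Delta_{S^t}\wedge\mathcal H(\varphi)$.

*Proof.* (a) Two retractions glue to a stable retraction of $Y\cup_\varphi e^i\cup_{\varphi'}e^i$. Precompose it with the map from $Y\cup_{\varphi-\varphi'}e^i$ that is the identity on $Y$ and has degrees $(1,-1)$ on the new cells.

(b) The cone of $f\varphi$ is the pushout of the cone of $\varphi$ along $f$. So $fr$ and the identity of $Y'$ define a stable retraction of it. Now use the naturality of $h$.

(c) Suspension is a bijection on stable retractions. $\square$

### 4.2 The $e$-invariant

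We use two standard facts [LMS, At].

**(F1)** For a finite pointed $G$-complex $Y$,
$$\pi_j^G(Y)\otimes\mathbb Q\cong\tilde H_j(Y;\mathbb Q)^G\oplus\tilde H_j(Y^G;\mathbb Q).$$

**(F2)** We have $KO_G^{-j}(\mathrm{pt})=RO(G)\otimes\pi_jKO$. An equivariant spin bundle of rank $s$ has a Thom class in $\widetilde{KO}{}^s_G$. This applies to $sL$ when $4\mid s$. The Euler class of $sL$ has complexification $\pm2^{s/2-1}(1-L)$, and equals this element of $RO(G)$ when $8\mid s$.

The values of characters at $1$ and $g$ identify $RO(G)$ with the lattice
$$\Lambda=\{(x,y)\in\mathbb Z^2:\ x\equiv y\bmod 2\}.$$
The units $\pm1,\pm L$ of $RO(G)$ act by changing the signs of the coordinates.

Since $\pi_{m-1}KO=0$ and $\pi_mKO=\mathbb Z$, composition gives a pairing
$$\langle\ ,\ \rangle:\ \widetilde{KO}{}_G^{\,j-m}(Y)\times\pi_j^G(Y;\mathbb Q/\mathbb Z)\to RO(G)\otimes\mathbb Q/\mathbb Z=\mathbb Q^2/\Lambda .$$
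A torsion element $H\in\pi^G_{j-1}(Y)$ has a preimage $\tilde H\in\pi_j^G(Y;\mathbb Q/\mathbb Z)$ under the Bockstein. We call $\tilde H$ a *lift*. It is unique if $\pi_j^G(Y)\otimes\mathbb Q=0$.

Take $Y=(S^n)^{(2)}=S^{n+nL}$, with Thom class $U\in\widetilde{KO}{}^{2n}_G(Y)$. By (F1), each $H\in\pi^G_{N+1}(Y)$ has a unique lift. We obtain a homomorphism
$$e:\pi^G_{N+1}\big((S^n)^{(2)}\big)=\pi^G_{l-1}(S^{nL})\to\mathbb Q^2/\Lambda,\qquad e(H)=\langle U,\tilde H\rangle .$$

This is the equivariant form of Adams's $e$-invariant [A2]. (Equivariant $K$-theory was applied to such maps of spheres by Landweber [La].) It has the usual description by mapping cones. The rational null-homotopy of $H$ splits the cone of $H$ rationally into its two spheres. If $w$ extends $U$ over the cone, then $\pm e(H)$ is the component of $w$ on the top sphere, modulo integral classes.

### 4.3 The value on $\eta$

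**Proposition 3.** *Suppose $S^n\cup_\varphi e^{N+1}$ is homotopy equivalent to the Thom space $T$ of $\eta$. Then $\varphi$ is stably null, and some $H\in\mathcal H(\varphi)$ satisfies*
$$e(H)=\Big(\pm\frac{qu}{d},\ \pm\frac1{2\delta(m)}\Big)\quad\text{in }\mathbb Q^2/\Lambda$$
*for some choice of the two signs.*

*Proof.* Changing the cell structure composes $\varphi$ on both sides with maps of degree $\pm1$. By Lemma 2(a),(b), this multiplies $e(H)$ by a unit of $RO(G)$. So we may use $T$ itself, with the fibre over $o$ as the bottom cell.

*Step 1: the Hopf invariant.* The isomorphism $\eta\oplus\mathbb R^m\cong S(V)\times V$ gives $T\wedge S^m\cong S(V)_+\wedge S^V$. Projection to $S^V=S^n\wedge S^m$ is a stable retraction $r:T\to S^n$. In particular, $\varphi$ is stably null.

The map $r^{(2)}\Delta_T$ is represented by
$$(z;v,x,x')\mapsto\big(v+A(z)x,\ v+A(z)x'\big),\qquad v\in\eta_z,\quad x,x'\in\mathbb R^m .$$
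Pass to sum and difference coordinates, and write $VL=V\otimes L$. The map becomes the smash product of the identity of $S^V$ with
$$\gamma:S(V)_+\wedge S^{mL}\to S^{VL},\qquad\gamma(z,x)=E(x)z .$$

Let $\partial:S^{l-1}\to S(V)_+$ be the stable boundary map of the cofibration $S(V)_+\to S^0\to S^V$. It has degree $\pm1$ on the top cell. Its composite with $S(V)_+\to S^0$ is zero, so it annihilates the term $\Delta_{S^n}r$ of $h(r)$. Hence the element $H$ defined by $r$, smashed with $S^{mL}$, is $\pm\gamma\circ(\partial\wedge1)$.

The cone of this map is stably the homotopy pushout of $S^{mL}\leftarrow S(V)_+\wedge S^{mL}\xrightarrow{\gamma}S^{VL}$. Writing $S^{VL}=D(VL)/S(VL)$, this pushout is
$$Q=S^{VL}\cup_F\big(D(V)\times D(mL)\big),\qquad F(z,x)=\begin{cases}E(x)z,&|z|=1,\\ \infty,&|x|=1.\end{cases}$$

*Step 2: the cone is a Thom space.* Define a $G$-vector bundle $\xi$ over $S^{mL}$ as follows. It has fibre $V$ over the disc around $0$, fibre $VL$ over the disc around $\infty$, and clutching function $E(x)$. The clutching is equivariant because $E(-x)=-E(x)$. Then
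$$\operatorname{Th}(\xi)\simeq_G S^{VL}\cup_{F'}\big(D(V)\times D(mL)\big),\qquad F'(z,x)=\begin{cases}\infty,&|z|=1,\\ E(x)z,&|x|=1.\end{cases}$$

View the boundary of $D(V)\times D(mL)$ as the join $S(V)*S(mL)$. Both $F$ and $F'$ send the segment from $z$ to $x$ onto the ray through $E(x)z$, and they traverse it in opposite directions. So $F$ is equivariantly homotopic to $F'$ followed by the inversion of $S^{VL}$ that exchanges $0$ and $\infty$. This gives an unbased $G$-homotopy equivalence of pairs
$$(Q,S^{VL})\simeq(\operatorname{Th}(\xi),S^{VL}).$$

As $m\ge4$, the bundle $\xi$ is orientable and has a unique spin structure. The involution is the identity on the fibre over $0$. It therefore has a lift to the spin structure that is the identity over $0$, and this lift has square $1$. So $\xi$ has an equivariant Thom class.

Transport this class to $Q$ and subtract its value at the base point. We get $w\in\widetilde{KO}{}^l_G(Q)$, whose restriction to $S^{VL}$ is a unit times the Thom class.

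*Step 3: Chern characters.* Put $\kappa=1$ if $8\mid m$, and $\kappa=2$ otherwise. A generator of $\pi_mKO$ complexifies to $\kappa$ times a generator, and $\kappa2^{m/2}=2\delta(m)$.

The rational component of a class on the top sphere $Q/S^{VL}=S^{V+mL}$ is measured by two numbers:

- its Chern character in degree $l+m$;
- its Chern character at $g$, on the fixed set, in degree $l$.

For an $RO(G)$-generator of $\widetilde{KO}{}^l_G(S^{V+mL})$, these numbers are $\pm\kappa$ and $\pm\kappa2^{m/2}$, by (F2).

For $w$, the first number is $\pm\langle\hat A(\xi)^{-1},[S^m]\rangle$. We have $\langle\operatorname{ch}(\xi\otimes\mathbb C),[S^m]\rangle=\pm\kappa q$ and
$$\log\frac{\sinh(x/2)}{x/2}=\sum_{s\ge1}\frac{B_{2s}}{2s}\frac{x^{2s}}{(2s)!}.$$
So the first number is $\pm\kappa qB_{m/2}/m=\pm\kappa qu/d$.

The fixed set of $\operatorname{Th}(\xi)$ consists of a point and the fibre $S^V$ over $0$. The Thom class restricts to a generator on this fibre, so the second number is $\pm1$. Dividing by $\kappa$ and $\kappa2^{m/2}$ respectively gives the formula. $\square$

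## 5. The indeterminacy

We will see that a homotopy equivalence of total spaces changes the attaching map of the Thom space by a composite through $S^{l-1}$. The next proposition controls the effect of such composites. It also controls the choice of stable retraction.

**Proposition 4.** *Let $\alpha\in\pi_{l-2}S^{n-1}$ and $\beta\in\pi_{N-1}S^{l-2}$, and suppose $\alpha\beta$ is stably null. Let $H\in\mathcal H(\Sigma(\alpha\beta))$, and let $(x,y)\in\mathbb Q^2$ represent $e(H)$. Then $x\in\mathbb Z$. If $l\ge12m$, then also $x-y\in2\mathbb Z_{(2)}$.*

For a two-cell complex $Y=S^a\cup e^b$ we use the filtration
$$(S^a)^{(2)}\ \subset\ (S^a\wedge Y)\cup(Y\wedge S^a)\ \subset\ Y^{(2)},\tag{1}$$
whose successive quotients are $G_+\wedge S^{a+b}$ and $(S^b)^{(2)}$.

**Lemma 5.** *Let $Y=S^a\cup e^b$, where $a<b<j$ are odd. Then all values of the pairing*
$$\tilde K_G^j(Y^{(2)})\times\pi_j^G(Y^{(2)};\mathbb Q/\mathbb Z_{(2)})\to R(G)\otimes\mathbb Q/\mathbb Z_{(2)}$$
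*are annihilated by $(3^{(j-a)/2}-1)(3^{(j-b)/2}-1)$.*

*Proof.* We first show that $\Delta^*:\tilde K^j_G(Y^{(2)})\to\tilde K^j_G(Y)$ is injective.

The corresponding statement holds for an odd sphere $S^i$. Indeed, the complex Thom isomorphism gives $\tilde K_G^j(S^{i+iL})\cong\tilde K_G^0(S^L)\cong\mathbb Z$. A generator restricts to $\pm(1-L)^{(i+1)/2}$, which is nonzero in $R(G)$.

Now suppose $\Delta^*v=0$. Then $v$ vanishes on $(S^a)^{(2)}$. Since $\tilde K^j(S^{a+b})=0$, it vanishes on the middle term of (1). So it comes from a class $v'$ on $(S^b)^{(2)}$. The map $\tilde K_G^j(S^b)\to\tilde K_G^j(Y)$ is injective, so $\Delta^*v'=0$. Hence $v'=0$ and $v=0$.

Localize at $2$. The operation $\psi^3$ then commutes with equivariant stable maps, because it multiplies the Thom classes of $\mathbb C$ and $\mathbb C\otimes L$ by the units $3$ and $2+L$. It acts trivially on $R(G)$, and it acts on $\tilde K^j(S^i)$ by $3^{(i-j)/2}$ for odd $i$. Therefore
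$$(3^{(j-a)/2}\psi^3-1)(3^{(j-b)/2}\psi^3-1)$$
annihilates $\tilde K^j_G(Y)=R(G)\otimes\tilde K^j(Y)$. By injectivity it annihilates $\tilde K_G^j(Y^{(2)})$. The lemma follows, since $\langle\psi^3v,\cdot\rangle=\psi^3\langle v,\cdot\rangle=\langle v,\cdot\rangle$. $\square$

*Proof of Proposition 4.* By Lemma 2(c), $H=\Delta_{S^1}\wedge H_1$ for some
$$H_1\in\mathcal H(\alpha\beta)\subset\pi_N^G\big((S^{n-1})^{(2)}\big).$$
So $H$ is null as a nonequivariant map. Its ordinary $e$-invariant is $x$ modulo $\mathbb Z$, and hence $x\in\mathbb Z$.

Now let $l\ge12m$. It suffices to show that the $2$-primary part of $e(H)$ vanishes, for then $(x,y)\in\Lambda\otimes\mathbb Z_{(2)}$.

*Step 1: desuspension.* Let $t$ be the largest multiple of $8$ with $t\le n-m-1$. Then $t\ge l-2m-8>m$. Since $l\ge48$, we also have
$$t\ \ge\ \tfrac56l-8\ \ge\ 4\log_2l+8\ \ge\ 2\big(\nu(l)+\nu(n)+4\big).\tag{2}$$

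Let $X=S^{n-1}\cup_\alpha e^{l-1}$, with inclusion $\iota:S^{n-1}\to X$. The class $\alpha$ lies in the $(m-1)$-stem, and $n-1-t\ge m$. By Freudenthal's theorem we may assume
$$X=\Sigma^tX_0,\qquad X_0=S^{n-1-t}\cup e^{l-1-t}.$$
The class $\iota\alpha\beta$ is zero, so it is the $t$-fold suspension of $0\in\pi_{N-1-t}X_0$. By Lemma 2(b),(c),
$$\iota^{(2)}H_1=\Delta_{S^t}\wedge H_0\quad\text{for some }H_0\in\pi^G_{N-t}\big(X_0^{(2)}\big).$$

Both $H_1$ and $H_0$ are torsion by (F1), because $2n-2<N$ and $\dim X_0^{(2)}=N+m-2t<N-t$. Choose lifts $\tilde H_1$ and $\tilde H_0$.

The homology of $X^{(2)}$ lies in even degrees, while $N+1$ is odd and exceeds $\dim X$. So $\pi_{N+1}^G(X^{(2)})\otimes\mathbb Q=0$. By uniqueness of lifts,
$$\iota^{(2)}\tilde H_1=\Delta_{S^t}\wedge\tilde H_0 .\tag{3}$$

*Step 2: divisibility.* The class $U$ extends from $(S^n)^{(2)}$ to a class $\bar U$ on $(\Sigma X)^{(2)}$. Indeed, by (1) and (F2), the obstructions lie in
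$$\widetilde{KO}{}^{2n+1}(S^{n+l})=\pi_{m-1}KO=0,\qquad \widetilde{KO}{}_G^{2n+1}(S^{l+lL})=RO(G)\otimes\pi_{2m-1}KO=0 .$$
By (3),
$$e(H)=\langle U,\Delta_{S^1}\wedge\tilde H_1\rangle=\langle\bar U,\Delta_{S^{t+1}}\wedge\tilde H_0\rangle=\langle(\Delta_{S^{t+1}}\wedge1)^*\bar U,\tilde H_0\rangle .$$
Under the Thom isomorphism, restriction along $S^0\to S^{tL}$ is multiplication by $\pm2^{t/2-1}(1-L)$. Hence
$$e(H)=2^{t/2-1}\langle v,\tilde H_0\rangle\quad\text{for some }v\in\widetilde{KO}{}_G^{\,2n-t-1}\big(X_0^{(2)}\big).$$

*Step 3: bounded order.* Complexify $v$ and use Bott periodicity to regard it as a class of degree $j=N+1-t$. Apply Lemma 5 to $X_0$. Here $j-a=l$ and $j-b=n$, and
$$\nu\big((3^{l/2}-1)(3^{n/2}-1)\big)=\nu(l)+\nu(n)+2 .$$
On the values of the pairing, complexification is multiplication by $\kappa\le2$. So the $2$-primary part of $\langle v,\tilde H_0\rangle$ is annihilated by $2^{\nu(l)+\nu(n)+3}$. By (2), this number divides $2^{t/2-1}$. Thus the $2$-primary part of $e(H)$ is zero. $\square$

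## 6. Proof of Theorem C

**(4)$\Rightarrow$(1).** The sphere bundle $p:M_+\to S^{l-1}$ has a cell structure
$$M_+=X\cup e^N,\qquad X=S^{n-1}\cup_\alpha e^{l-1},$$
in which $p|_X$ collapses $S^{n-1}$.

Let $p':M_+\to S^{l-1}$ be a homotopy equivalence $M_+\to M'_+$ followed by the projection of $M'_+$. Both $p$ and $p'$ induce isomorphisms on $H^{l-1}$. After composing $p'$ with a reflection if necessary, the Hopf classification theorem lets us deform it so that $p'|_X=p|_X$. The mapping cones of $p$ and $p'$ have the homotopy types of $\operatorname{Th}(\eta)$ and $\operatorname{Th}(\eta')$.

By the Puppe sequence, the cone of $p|_X$ is equivalent to $S^n$, and the inclusion of $S^{l-1}$ in it is $\pm\Sigma\alpha$. The cones of $p$ and $p'$ are obtained from it by attaching the cone on the $N$-cell, along maps $\varphi,\varphi'\in\pi_NS^n$.

These two attaching maps agree on one hemisphere. On the other they are the restrictions of $p$ and $p'$ to the $N$-cell. Hence $\varphi-\varphi'$ is, up to sign, the image of the difference element of $p$ and $p'$ in $\pi_NS^{l-1}$. That element is a suspension, because $N\le2l-4$. Therefore
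$$\varphi-\varphi'=\Sigma(\alpha\beta)\quad\text{for some }\beta\in\pi_{N-1}S^{l-2}.$$

By Proposition 3, $\varphi$ and $\varphi'$ are stably null, and so is $\alpha\beta$. Choose $H\in\mathcal H(\varphi)$ and $H'\in\mathcal H(\varphi')$ as in that proposition. By Lemma 2(a), $H-H'\in\mathcal H(\Sigma(\alpha\beta))$. Its $e$-invariant is represented by a pair $(x,y)$ with
$$x=\frac{(\pm q\pm q')\,u}{d},\qquad y\in\Big\{0,\pm\frac1{\delta(m)}\Big\}.$$

If $x=0$, then $q=\pm q'$ and we are done. Otherwise, $x$ is a nonzero integer by Proposition 4. Then $\pm q\pm q'$ is a nonzero multiple of $d$, so $2k\ge d\ge24$ and $l=k\delta(m)\ge12m$.

The second part of Proposition 4 now gives $x-y\in2\mathbb Z_{(2)}$. Since $\delta(m)$ is even, this forces $y=0$. So $x$ is even. As $u$ is odd, $2d$ divides $\pm q\pm q'$.

**(1)$\Rightarrow$(2).** We may assume $q-q'=2s$ with $s\ge0$ and $d\mid s$. An orthogonal isomorphism $f$ of modules acts on $V\oplus V$ by $f\oplus f\in SO(2l)$. This settles the case $s=0$ and lets us choose any model for the second system.

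For $s>0$, write $V=V_0\oplus V_1$, where $V_1$ is a sum of $s$ irreducible modules of index $1$. By Theorem B, the bundle $\eta$ of $V_1$ has a unit section $w$. Extend $w$ to $V_1$ by positive homogeneity of degree one. For a unit vector $z=z_0+z_1$ and $0\le\vartheta\le\pi$, the vectors
$$E_0z,\ \dots,\ E_{m-2}z,\quad E_{m-1}z_0+\cos\vartheta\,E_{m-1}z_1+\sin\vartheta\,w(z_1)$$
are orthonormal. At $\vartheta=\pi$ they form the frame field of a module of index $q-2s=q'$.

Smooth this homotopy relative to its ends. The sphere bundles of the orthogonal complements form an isotopy from $M_+$ to $M'_+$ in $S^{2l-1}$. Isotopy extension and uniqueness of tubular neighbourhoods give (2).

**(2)$\Rightarrow$(3)** is clear.

**(3)$\Rightarrow$(4).** This cancellation also appears in [QTY2]. The group $H^m(M_+\times S^m)$ is infinite cyclic, and the quotient of $H^*(M_+\times S^m)$ by the ideal it generates is $H^*(M_+)$. So the composite
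$$M_+\to M_+\times S^m\simeq M'_+\times S^m\to M'_+$$
is an isomorphism on integral cohomology. Both spaces are simply connected, so it is a homotopy equivalence. $\square$

## 7. Proof of Corollary D

Sufficiency and the last assertion follow from Theorem C, since parallel hypersurfaces are ambient isotopic.

Conversely, suppose two such hypersurfaces are homotopy equivalent. A hypersurface with multiplicities $m_1,m_2$ has mod $2$ Poincaré polynomial $(1+t^{m_1})(1+t^{m_2})(1+t^{m_1+m_2})$ [Mü]. So the two have the same unordered pair of multiplicities.

By the classification theorem ([CCJ, I], completed in [Chi]), a family is either of OT-FKM type or is the homogeneous family with multiplicities $\{2,2\}$ or $\{4,5\}$. These two pairs do not occur for OT-FKM families. So we may assume that both families are of OT-FKM type, with the same $l=m_1+m_2+1$.

If they have the same $m$, then either $4\nmid m$ and they are congruent, or Theorem C applies.

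Otherwise $m+m'=l-1$ with $m\ne m'$, and both $\delta(m)$ and $\delta(m')$ divide $l$. The values of $\delta$ leave only the pairs
$$\{m,m'\}=\{1,2\},\ \{1,6\},\ \{2,5\},\ \{3,4\},\ \{6,9\},\ \{7,8\}.$$
In the first four cases, the family with the smaller $m$ is congruent to a family with the larger $m$ [FKM]. This returns us to the case of equal $m$.

In the last two cases $l=16$. An equivalence $M_+\times S^m\simeq M'_+\times S^{m'}$ would give a map $M_+\to S^{m'}=S^{n-1}$ of degree $\pm1$ on the fibre. Together with $p$, it would give an equivalence $M_+\simeq S^{15}\times S^{n-1}$. This is impossible: by [QTY2, Theorem 2.3], $M_+\simeq S^{l-1}\times S^{n-1}$ can occur only for $l=4$ or $8$. $\square$
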